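\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathfrak d}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{On Van Vleck polynomials and random derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lam\'e operator, Van Vleck and Heine--Stieltjes polynomials, Jack polynomials, $\beta$-corners process}

\begin{abstract}
Let $\dd=Q(z)\frac{d^k}{dz^k}+\dots$ be a non-degenerate higher Lam\'e operator of any order $k$ and any Fuchs index. We compute all limiting holomorphic moments of its Van Vleck polynomials. They are diagonal in the basis of Jack polynomials with parameter $k$, and they are the moments of the $k$-th \emph{random derivative} of $Q$ with Dirichlet weights of parameter $1/k$. When $Q$ has real zeros, the zeros of a randomly chosen Van Vleck polynomial therefore converge in law to a row of the $\beta$-corners process of random matrix theory with $\beta=2/k$. The combined zeros of the Stieltjes polynomials are governed by the adjacent row of the same process. This explains, on the level of exterior potentials, two numerical observations of Holst and Shapiro. For real zeros we also show that, as the Fuchs index grows, a typical Van Vleck polynomial and its Stieltjes polynomial acquire the same zero distribution.
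\end{abstract}

\maketitle

\section{Introduction}

Heine and Stieltjes asked for which polynomials $V$ the generalized Lam\'e equation $Q_2S''+Q_1S'+VS=0$ has a polynomial solution of a prescribed degree. The question extends to all orders as follows. An operator with complex polynomial coefficients
\begin{equation}\label{eq:op}
\dd=Q(z)\frac{d^k}{dz^k}+\sum_{i=1}^{k-1}Q_i(z)\frac{d^i}{dz^i},\qquad \deg Q=k+r,\quad \deg Q_i\le i+r,
\end{equation}
is a \emph{non-degenerate higher Lam\'e operator} of \emph{Fuchs index} $r\ge0$. If $\dd S+VS=0$ with $\deg S=n$ and $\deg V\le r$, then $V$ is a \emph{Van Vleck polynomial} and $S$ is its \emph{Stieltjes polynomial}. Throughout we write
$$N=k+r,\qquad Q(z)=(z-a_1)\cdots(z-a_N),$$
and $Conv_Q$ is the convex hull of the $a_j$.

\begin{proposition}[\cite{Sh1}]\label{pr:basic}
For all large $n$ there are $\binom{n+r}{r}$ Van Vleck polynomials, counted with multiplicity. Each has degree $r$ and a unique monic Stieltjes polynomial of degree $n$. Any neighborhood of $Conv_Q$ contains the zeros of all these polynomials once $n$ is large enough.
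\end{proposition}

Let $Pol_r$ be the space of monic polynomials of degree $r$; the zeros of its elements are denoted by $t=(t_1,\dots,t_r)$. Choose one of the $\binom{n+r}r$ pairs $(V,S)$ uniformly at random. Let $\sigma_n$ be the law of the monic multiple $\widetilde V\in Pol_r$ of $V$. Let $\xi_n$ and $\eta_n$ be the averages of the root-counting probability measures $\mu_V$ and $\mu_S$. Holst and Shapiro \cite{HS} described the limit of $\mu_S$ along any sequence for which $\widetilde V$ converges. They left the next two questions open (Problems 1 and 4 there).

\begin{problem}\label{pb:1}
Describe $\sigma_n$ as $n\to\infty$.
\end{problem}

\begin{problem}\label{pb:2}
For a fixed $Q$, plots of $\eta_n$ for an operator of order $l$ look very much like plots of $\xi_n$ for an operator of order $l-1$. Why?
\end{problem}

For $k=2$ the possible limits of $\widetilde V$ and $\mu_S$ are studied in \cite{MFS,MFR}, and for $k=2$, $r=1$ the limit of $\xi_n$ is studied in \cite{BS,STT}. The closest earlier work in higher order is the recent paper \cite{Sh2}, which treats $r=1$. It expresses the limiting moments of $\xi_n$ as integrals of constant terms and deduces weak convergence when the $a_j$ are collinear. Below we identify the limit for all $k$ and $r$ by means of the following construction.

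\begin{definition}
Fix $\theta>0$. The \emph{random derivative} of $W(z)=\prod_{i=1}^m(z-x_i)$ is the monic polynomial
$$\D_\theta W(z)=W(z)\sum_{i=1}^m\frac{w_i}{z-x_i},$$
where $(w_1,\dots,w_m)$ has the Dirichlet distribution, with density proportional to $\prod w_i^{\theta-1}$ on the simplex $w_i\ge 0$, $\sum w_i=1$. The iterates $\D_\theta^j$ use independent weights. We denote by $\nu_{m,\theta}$ the expected root-counting measure of the polynomial $\D_\theta^{N-m}Q$, which has degree $m$.
\end{definition}

As in the Gauss--Lucas theorem, all zeros of $\D_\theta^jQ$ lie in $Conv_Q$. For real $a_j$ these zeros form the \emph{$\beta$-corners process} with top row $a$ and $\beta=2\theta$, see \cite{An,GM}. For $\beta=1,2$ they are the eigenvalues of the principal corners of a Haar-random real symmetric, respectively Hermitian, matrix with spectrum $a$.

Let $P_\la$ be the Jack polynomial with parameter $\alpha=k$ in the notation of \cite[VI.10]{Ma}. Our main result is as follows.

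\begin{theorem}\label{th:main}
For every operator \eqref{eq:op} and every polynomial function $\varphi$ on $Pol_r$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\int\varphi\,d\sigma_n=\E\,\varphi\big(\D_{1/k}^{\,k}Q\big).
\end{equation}
Equivalently, for every partition $\la$ with at most $r$ parts,
\begin{equation}\label{eq:jack}
\lim_{n\to\infty}\int P_\la(t)\,d\sigma_n=\frac{r!}{\prod_{i=1}^r(k\la_i+r+1-i)}\,P_\la(a_1,\dots,a_N).
\end{equation}
If the zeros of $Q$ are collinear, then $\sigma_n$ converges weakly to the law of $\D_{1/k}^{\,k}Q$.
\end{theorem}

Multiple zeros of $Q$ and arbitrary complex lower coefficients are allowed. For example, in the classical case $k=2$ with real $a_j$, a random Van Vleck polynomial is asymptotically the characteristic polynomial of the compression of $\mathrm{diag}(a_1,\dots,a_N)$ to a random subspace of codimension two in $\mathbb R^N$.

The Stieltjes polynomials correspond to the preceding random derivative.

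\begin{theorem}\label{th:stieltjes}
For every operator \eqref{eq:op} the Cauchy transforms of $\eta_n$ converge locally uniformly outside $Conv_Q$ to that of $\nu_{r+1,1/k}$. For $r\ge1$ the same holds for $\xi_n$ and $\nu_{r,1/k}$. If the zeros of $Q$ are collinear, the measures themselves converge weakly.
\end{theorem}

Thus the two measures in Problem~\ref{pb:2} have the limiting exterior potentials of
\begin{equation}\label{eq:obs}
\nu_{N-l+1,\;1/l}\qquad\text{and}\qquad\nu_{N-l+1,\;1/(l-1)}.
\end{equation}
They come from \emph{the same row of the same process}, taken at two neighboring values of $\beta$.

For $V\in Pol_r$ let $\C_V$ be the branch of $(V/Q)^{1/k}$ that behaves like $1/z$ at infinity. When it is the Cauchy transform of a probability measure on $\mathbb R$, we call this measure $\mu^V$. Theorem~\ref{th:main} rests on the next property of the corners process at $\beta=2/k$.

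\begin{theorem}\label{th:quant}
Let $k\ge2$, $r\ge1$ and $a_1<\dots<a_N$. For $t$ in the polytope
$$\PP=\{t_1\le\dots\le t_r:\ a_j\le t_j\le a_{j+k}\ \text{for all } j\}$$
and $V=\prod(z-t_j)$, the measure $\mu^V$ exists. Put $s_j(t)=\mu^V((-\infty,t_j])$. Then the ordered zeros of $\D_{1/k}^{\,k}Q$ have the density $r!\det(\partial s_j/\partial t_i)$ on $\PP$. Their law is the only probability measure on $\PP$ under which $s=(s_1,\dots,s_r)$ is uniformly distributed on the simplex $\Delta=\{0\le s_1\le\dots\le s_r\le1\}$.
\end{theorem}

For $r=1$ this is a case of the Cifarelli--Regazzini formula for Dirichlet means \cite{CR}. A determinantal formula for corners at $\beta=2$ is given in \cite{Ol}, and a related generalization of the Dixon--Anderson integral to $\beta=2/k$ is in \cite{Fo1}.

Our last result concerns large Fuchs index. We write $\C_\mu(y)=\int\frac{d\mu(x)}{y-x}$ and $u_\mu(y)=\int\log|y-x|\,d\mu(x)$.

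\begin{theorem}\label{th:large}
Let all $a_j$ lie in $[-1,1]$, let $r\ge2$, and let $V$ have the law $\lim\sigma_n$. Then for every $k$ and every $y\ge3$,
\begin{equation}\label{eq:var}
\E\left(\frac{\C_{\mu_V}(y)}{\C_{\mu^V}(y)}-1\right)^2\le\frac3r.
\end{equation}
If $r\to\infty$, $r/k\to\gamma\in(0,\infty)$ and $\mu_Q\to\nu$, then the Van Vleck zero distribution $\mu_V$ and the Stieltjes zero distribution $\mu^V$ converge in probability to the same non-random measure $\mu$. It is determined by
\begin{equation}\label{eq:thermo}
e^{-\gamma u_\mu(y)}=\gamma\int_y^\infty e^{-(1+\gamma)u_\nu(x)}\,dx,\qquad y\ge 3.
\end{equation}
\end{theorem}

A law of large numbers for the corners process itself in this regime is known from \cite{BCG}.

\begin{remark}
For non-collinear zeros we determine the holomorphic moments and exterior potentials of all limit measures. We make no claim about weak convergence or about the shape of the supports in that case, see \S\ref{sec:final}.
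\end{remark}

We prove Theorem~\ref{th:quant} first, by computing the degree of a map to a cube. Together with a theorem of Br\"and\'en it gives Theorem~\ref{th:main} for one family of real operators. Holomorphic dependence on the coefficients then gives it for all operators.

\section{On random derivatives and Jack polynomials}\label{sec:jack}

From now on $\theta=1/k$, so that
\begin{equation}\label{eq:balance}
N\theta=r\theta+1.
\end{equation}
Put
$$[u]_\la=\prod_i\prod_{j=1}^{\la_i}\big(u-(i-1)\theta+j-1\big),\qquad \Pi(x,t)=\prod_{i,j}(1-x_jt_i)^{-\theta}.$$
We use the following known facts. The $P_\la$ with $\ell(\la)\le m$ parts form a basis of the symmetric polynomials in $m$ variables, and the other $P_\la$ vanish in $m$ variables.

\smallskip\noindent
{\bf (J1)} \cite[VI.10]{Ma}. There are constants $b_\la,c_\la>0$, independent of the numbers of variables, such that $P_\la(1^m)=c_\la[m\theta]_\la$ and, when all $|x_jt_i|<1$,
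$$\Pi(x,t)=\sum_\la b_\la P_\la(x)P_\la(t).$$

\noindent
{\bf (J2)} (Sekiguchi; \cite[VI.3, Ex.~3, and VI.10]{Ma}). In $r$ variables, $P_\la$ is an eigenfunction of
$$\mathcal S=\det\big[x_i^{r-j}\big]^{-1}\det\big[x_i^{r-j}(kx_i\partial_{x_i}+r-j+1)\big]$$
with the eigenvalue $e_\la=\prod_{i=1}^r(k\la_i+r+1-i)$.

\smallskip\noindent
{\bf (J3)} (\cite[\S6]{OO}, \cite[Prop.~3.2]{GM}). If $x_1,\dots,x_m$ are the zeros of $\D_\theta^{N-m}Q$ and $\ell(\la)\le m$, then
$$\E\,P_\la(x)=\frac{[m\theta]_\la}{[N\theta]_\la}\,P_\la(a).$$
This is usually stated for real $a$. For one step both sides are polynomials in $a$. So the formula holds for complex $a$ for one step, and then for any number of steps.

\smallskip\noindent
{\bf (J4)} \cite[VI.10]{Ma}. Let $z=(z_1,\dots,z_m)$ be distributed on the unit torus with density proportional to $\prod_{i<j}|z_i-z_j|^{2\theta}$. For partitions $\la,\kappa$ with at most $m$ parts,
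$$b_\la\,\E\,P_\la(\bar z)P_\kappa(z)=\delta_{\la\kappa}\frac{[m\theta]_\la}{[(m-1)\theta+1]_\la}.$$

\noindent
{\bf (J5)} (The circular form of Kadell's integral; \cite{Ka}, \cite[Ch.~12]{Fo2}). Let $c\ge 0$, and let $w=(w_1,\dots,w_r)$ be distributed on the unit torus with density proportional to $\prod_i|1-w_i|^{2c}\prod_{i<j}|w_i-w_j|^{2\theta}$. For $\ell(\la)\le r$,
$$\E\,P_\la(w)=P_\la(1^r)\frac{[-c]_\la}{[1+c+(r-1)\theta]_\la}.$$

By \eqref{eq:balance} the ratio $[r\theta]_\la/[N\theta]_\la$ telescopes to $r!/e_\la$. Hence (J3) shows that \eqref{eq:main} and \eqref{eq:jack} are equivalent. The next lemma turns these moments into a single identity for a permanent.

\begin{lemma}\label{lm:per}
Let $\Sigma$ be a finite signed measure on $Pol_r$ with compact support. The equalities $\int P_\la(t)\,d\Sigma=r!\,P_\la(a)/e_\la$ hold for all $\la$ with $\ell(\la)\le r$ if and only if
\begin{equation}\label{eq:per}
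\int\per\left[\frac1{(y_j-t_i)\,\C_V(y_j)}\right]_{i,j=1}^r d\Sigma(V)=r!
\end{equation}
for all sufficiently large real $y_1,\dots,y_r$.
\end{lemma}

\begin{proof}
Put $x_j=1/y_j$. Then $kx_i\partial_{x_i}\log\Pi(x,t)=y_iV'(y_i)/V(y_i)-r$. With $f_j(y)=y^{j-1}/V(y)$ this gives
$$\frac{\mathcal S\,\Pi(x,t)}{\Pi(x,t)}
=\frac{\det\big[y_i^{j-1}\big(y_iV'(y_i)/V(y_i)-j+1\big)\big]}{\det\big[y_i^{j-1}\big]}
=y_1\cdots y_r\,\frac{\det[-f_j'(y_i)]}{\det[f_j(y_i)]}.$$
For distinct $t_j$ the functions $f_j$ span the same space as the functions $1/(y-t_j)$. The last ratio of determinants therefore equals
$$\frac{\det[(y_i-t_j)^{-2}]}{\det[(y_i-t_j)^{-1}]}=\per\big[(y_i-t_j)^{-1}\big],$$
by Borchardt's identity \cite{Bo}. The resulting formula extends to all $t$ by continuity. Since $\prod_j y_j\C_V(y_j)=\Pi(x,a)/\Pi(x,t)$, the integrand in \eqref{eq:per} is $\mathcal S\Pi(x,t)/\Pi(x,a)$. By (J1) and (J2), identity \eqref{eq:per} now reads
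$$\sum_\la b_\la e_\la P_\la(x)\int P_\la(t)\,d\Sigma=r!\sum_\la b_\la P_\la(x)P_\la(a).$$
It remains to compare the coefficients of $P_\la(x)$.
\end{proof}

\section{On the quantiles of the measures $\mu^V$}\label{sec:quant}

In this section we prove Theorem~\ref{th:quant}. Thus $k\ge2$ and $a_1<\dots<a_N$. Put $t_0=-\infty$, $t_{r+1}=+\infty$ and
$$m_j(t)=\min(t_{j+1},a_{j+k})-\max(t_j,a_{j+1}),\qquad 0\le j\le r.$$
Then $\PP$ is the set where all $m_j\ge0$. Each facet of $\PP$ lies in one of the sets $F_j=\{t\in\PP: m_j(t)=0\}$.

\begin{lemma}\label{lm:density}
Let $V$ have the real zeros $t_1\le\dots\le t_r$. Then $\mu^V$ exists if and only if $t\in\PP$. In this case $\mu^V$ has the density
$$\rho_t(x)=\frac{\sin(\pi\theta h(x))}{\pi}\left|\frac{V(x)}{Q(x)}\right|^{\theta},\qquad h(x)=\#\{j:a_j>x\}-\#\{j:t_j>x\}.$$
It gives no mass to $[t_j,t_{j+1}]$ when $t\in F_j$.
\end{lemma}

\begin{proof}
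In the upper half-plane $\C_V=\prod(z-t_j)^\theta\prod(z-a_j)^{-\theta}$, with principal branches. Its continuous argument has the boundary values $-\pi\theta h(x)$. As $\theta<1$, Cauchy's formula shows that $\C_V$ is the Cauchy transform of $\rho_t\,dx$ and that $\int\rho_t\,dx=1$. If $0\le h\le k$, this density is non-negative. Conversely, if $\mu^V$ exists, then $\operatorname{Im}\C_V<0$ in the upper half-plane. The argument then stays in $(-\pi,0)$, and so $0\le h\le k$.

The condition $0\le h\le k$ says precisely that $t\in\PP$. On $(t_j,t_{j+1})$ we have $0<h<k$ only between $a_{j+1}$ and $a_{j+k}$, which gives the last claim.
\end{proof}

For $y\in(a_N,\infty)$ define the tilted quantiles
$$s_j(t;y)=\frac1{\C_V(y)}\int_{-\infty}^{t_j}\frac{\rho_t(x)\,dx}{y-x}\in[0,1],$$
and put $s_j(t;\infty)=s_j(t)$. By dominated convergence they are continuous on $\PP\times(a_N,\infty]$. With the conventions $s_0=0$ and $s_{r+1}=1$, Lemma~\ref{lm:density} gives
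\begin{equation}\label{eq:faces}
s_j(t;y)=s_{j+1}(t;y)\qquad\text{for } t\in F_j \text{ and all } y.
\end{equation}

Divide $\PP$ into finitely many \emph{strata} according to the order relations, including equalities, among the $t_i$ and the $a_j$. On each stratum the $s_j(t;y)$ are smooth in $t$. Indeed, map each interval between consecutive distinct zeros of $VQ$ affinely to $[0,1]$. The integrand then becomes a fixed Jacobi weight times a smooth function. Write $\partial_i=\partial/\partial t_i$.

\begin{lemma}\label{lm:key}
On the open strata,
\begin{equation}\label{eq:key}
\partial_i s_j(t;y)=\frac{\partial_i s_j(t)}{(y-t_i)\,\C_V(y)}.
\end{equation}
Moreover $|\partial_is_j(t)|\le g(t_i)$ for a fixed integrable function $g$ on $[a_1,a_N]$.
\end{lemma}

\begin{proof}
The density $\rho_t$ vanishes at the zeros of $V$. So neither the moving jump of $h$ nor the moving limit of integration contributes to the derivative, and
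$$\partial_i s_j(t)=-\theta\int_{-\infty}^{t_j}\frac{\rho_t(x)\,dx}{x-t_i}.$$
This is bounded by a constant times $\int_{a_1}^{a_N}|x-t_i|^{\theta-1}|Q(x)|^{-\theta}dx$, which is integrable in $t_i$ by Fubini's theorem.

Let $G=\C_V(y)s_j(t;y)$. Differentiate in the same way and use
$$\frac1{(x-t_i)(y-x)}=\frac1{y-t_i}\left(\frac1{x-t_i}+\frac1{y-x}\right).$$
This gives $\partial_iG=(\partial_is_j(t)-\theta G)/(y-t_i)$. Since $\partial_i\C_V(y)=-\theta\,\C_V(y)/(y-t_i)$, formula \eqref{eq:key} follows.
\end{proof}

\begin{lemma}\label{lm:deg}
The map $s:(\PP,\partial\PP)\to(\Delta,\partial\Delta)$ has degree $1$.
\end{lemma}

\begin{proof}
The $m_j$ do not vanish simultaneously, since $\mu^V\neq0$. Put
$$\tilde s_j=\frac{m_0+\dots+m_{j-1}}{m_0+\dots+m_r}.$$
Both $s$ and $\tilde s$ send $F_j$ into the facet $\{s_j=s_{j+1}\}$ of $\Delta$. The linear homotopy shows that they have the same degree.

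The equations $m_0=\dots=m_{r-1}=0$ give successively $t_1=a_1,\dots,t_r=a_r$. So $\tilde s^{-1}(0)$ is a single point. Near this point $m_j=t_{j+1}-a_{j+1}$ for $j<r$, and $m_r=a_N-a_{r+1}>0$. Hence $\tilde s$ maps a neighborhood of it in $\PP$ bijectively, with positive Jacobian, onto a neighborhood of $0$ in $\Delta$.
\end{proof}

\begin{proposition}\label{pr:cube}
Let $J=\det(\partial_is_j(t))$. For all $y_1,\dots,y_r>a_N$,
$$\int_\PP\per\left[\frac1{(y_j-t_i)\,\C_V(y_j)}\right]J(t)\,dt=1.$$
\end{proposition}

\begin{proof}
For a permutation $\pi$ of $\{1,\dots,r\}$ and $y\in(a_N,\infty]^r$, let $\Phi^\pi_y:\PP\to[0,1]^r$ be the map whose $\pi(j)$-th coordinate is $s_j(t;y_{\pi(j)})$. Triangulate $\PP$ and consider the singular chain
$$Z_y=\sum_\pi\sgn(\pi)\,(\Phi_y^\pi)_*[\PP].$$
By \eqref{eq:faces}, the sets $F_0$ and $F_r$ are mapped into the boundary of the cube. For $0<j<r$ the maps attached to $\pi$ and to $\pi\circ(j\ j{+}1)$ coincide on $F_j$, and they enter with opposite signs. Thus $Z_y$ is a cycle relative to the boundary of the cube.

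The same cancellation holds along any path of values of $y$, so the degree of $Z_y$ does not depend on $y$. For $y=(\infty,\dots,\infty)$ only the identity permutation contributes over the interior of $\Delta$. By Lemma~\ref{lm:deg} the degree is $1$.

The images of the strata of dimension less than $r$ have measure zero. By Sard's theorem almost every other point of the cube is a regular value of all the $\Phi^\pi_y$. The signed number of preimages of such a point is $1$. The Jacobians are integrable by Lemma~\ref{lm:key}, so the area formula gives
$$\int_\PP\sum_\pi\sgn(\pi)\det D\Phi^\pi_y\,dt=1.$$
By \eqref{eq:key} the integrand equals
$$\sum_\pi\sum_\tau\sgn(\tau)\prod_{j=1}^r\frac{\partial_{\tau(j)}s_j(t)}{(y_{\pi(j)}-t_{\tau(j)})\,\C_V(y_{\pi(j)})}.$$
For each $\tau$ the sum over $\pi$ produces the permanent. The sum over $\tau$ then produces $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quant}]
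By Proposition~\ref{pr:cube}, Lemma~\ref{lm:per} and (J3), the signed measure $r!J\,dt$ and the law of the ordered zeros of $\D_\theta^kQ$ give the same integral to every symmetric polynomial. Symmetric polynomials separate ordered $r$-tuples, so by the Stone--Weierstrass theorem the two measures coincide.

In particular $J\ge0$ on the open strata. Since $s$ has degree $1$, almost every point of $\Delta$ then has exactly one preimage in $\PP$. It follows that $s$ pushes $r!J\,dt$ forward to the uniform measure, and that no other probability measure on $\PP$ has this push-forward.
\end{proof}

\section{Proving Theorem~\ref{th:main}}\label{sec:main}

The first lemma is the part of \cite[Theorem~3]{HS} that concerns the exterior of $Conv_Q$. We include its short proof.

\begin{lemma}\label{lm:ext}
Suppose that $n\to\infty$ along a sequence of Van Vleck--Stieltjes pairs with $\widetilde V\to V$. Then $S'/(nS)\to\C_V$ locally uniformly outside $Conv_Q$. If the $a_j$ are real, then $\mu^V$ exists and $\mu_S\to\mu^V$ weakly.
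\end{lemma}

\begin{proof}
By Proposition~\ref{pr:basic} the functions $f=S'/(nS)$ form a normal family outside $Conv_Q$. The functions $g_i=S^{(i)}/(n^iS)$ satisfy $g_{i+1}=fg_i+g_i'/n$, so $g_i=f^i+O(1/n)$ locally uniformly. The leading coefficient of the Van Vleck polynomial is $-n^k(1+o(1))$. Dividing the differential equation by $n^kS$, we see that every limit $f$ satisfies $Qf^k=V$. Also $f\sim1/z$ at infinity, so $f=\C_V$. In the real case every weak limit of $\mu_S$ is a probability measure on $\mathbb R$ with this Cauchy transform.
\end{proof}

Theorem~\ref{th:main} is trivial for $r=0$, so let $r\ge1$. We need the following special case of Br\"and\'en's theorem \cite[Theorem~1.3 and Example~1.4]{Br}.

\begin{proposition}[Br\"and\'en]\label{pr:br}
Let $Q$ have real simple zeros, let $n\ge k\ge2$, and let
$$\dd_Q=Q\frac{d^k}{dz^k}+Q'\frac{d^{k-1}}{dz^{k-1}}.$$
Then in every Van Vleck--Stieltjes pair the two polynomials are real-rooted and coprime. For each subset $\{A_1<\dots<A_r\}$ of $\{1,\dots,n+r\}$ there is exactly one pair in which the zeros of $V$ occupy the positions $A_1,\dots,A_r$ among the ordered zeros of $VS$.
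\end{proposition}

For $k=1$ we put $\dd_Q=Q\,d/dz$.

\begin{lemma}\label{lm:real}
If $Q$ has real simple zeros, then \eqref{eq:main} holds for $\dd_Q$.
\end{lemma}

\begin{proof}
For $k=1$ the Stieltjes polynomials are $\prod(z-a_j)^{n_j}$ with $\sum n_j=n$, and $\widetilde V/Q=\sum\frac{n_j/n}{z-a_j}$. The weights $n_j/n$ become uniformly distributed on the simplex, as required.

Let $k\ge2$. Proposition~\ref{pr:br} provides $\binom{n+r}r$ distinct pairs, so all multiplicities are $1$. For a random pair the vector
$$\big(\mu_S((-\infty,t_j])\big)_{j=1}^r=\big((A_j-j)/n\big)_{j=1}^r$$
becomes uniformly distributed on $\Delta$. Consider any weak limit of the joint law of $t$ and this vector. By Lemmas~\ref{lm:ext} and~\ref{lm:density}, and because $\mu^V$ has no atoms, it is supported on the graph of $s$ over $\PP$. Hence every weak limit of $\sigma_n$ makes $s$ uniformly distributed. By Theorem~\ref{th:quant} it is the law of $\D^k_\theta Q$.
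\end{proof}

To reach all operators we let the lower coefficients grow with $n$. Fix $R\ge1$ and $\delta>0$. Let $\mathcal U_n$ be the polydisc of operators \eqref{eq:op} in which all $|a_j|<R$ and all coefficients of $Q_1,\dots,Q_{k-1}$ have modulus less than $\delta n$. The next proof is a uniform version of the elimination and localization arguments of \cite{Sh1}.

\begin{lemma}\label{lm:hol}
There are $\delta>0$ and $n_0$ with the following property. For each polynomial function $\varphi$ on $Pol_r$ and $n\ge n_0$, the function $M_n(\dd)=\int\varphi\,d\sigma_n$ is holomorphic on $\mathcal U_n$ and bounded there by a constant independent of $n$.
\end{lemma}

\begin{proof}
Write $(m)_i=m(m-1)\cdots(m-i+1)$. The coefficient of $z^{m+r}$ in $\dd z^m$ is $L(m)=(m)_k+\sum_{i<k}q_i(m)_i$, where $|q_i|<\delta n$. For $0\le m<n$,
$$(n)_k-(m)_k\ge(n-m)(n-1)_{k-1},\qquad 0\le(n)_i-(m)_i\le i\,n^{i-1}(n-m).$$
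So $L(n)\ne L(m)$ for all these $m$, provided that $\delta$ is small and $n$ is large. In particular $L(n)\neq0$, and the spectral problem takes the form $\dd S=L(n)\widetilde VS$ with $S$ monic.

The coefficients of $z^{n+r-1},\dots,z^r$ in this equation determine those of $S$ one by one, as holomorphic functions of $(\widetilde V,\dd)$. The coefficients of $z^{r-1},\dots,z^0$ then give $r$ polynomial equations for $\widetilde V$, depending holomorphically on $\dd$. The multiplicity of a Van Vleck polynomial is its multiplicity as a solution of this system.

We claim that all zeros of $\widetilde VS$ lie in the disc $|z|<2R$. Let $z$ be a zero of largest modulus and suppose that $|z|\ge2R$. We have $\operatorname{Re}\frac z{z-\zeta}\ge\frac12$ for $|\zeta|\le|z|$, $\zeta\ne z$. Hence a polynomial $f$ of degree $m$ with no zeros of modulus greater than $|z|$ satisfies $|zf'(z)|\ge\frac m2|f(z)|$. By the Gauss--Lucas theorem this applies to all derivatives of $S$. For $n\ge4k$ we get
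$$|S^{(i)}(z)|\le(4|z|/n)^{k-i}\,|S^{(k)}(z)|,\qquad 0\le i\le k.$$
Since $z$ is a regular point of the differential equation and $S\not\equiv0$, it follows that $S^{(k)}(z)\ne0$. Now $(\dd S)(z)=0$ yields
$$(|z|/2)^N\le|Q(z)|\le\sum_{i<k}N\delta n\,|z|^{i+r}(4|z|/n)^{k-i}\le4kN\delta\,|z|^N.$$
This is impossible for small $\delta$, and the claim follows.

Thus all solutions of the system lie in one fixed bounded subset of $Pol_r$. In particular there are finitely many. By the multidimensional logarithmic residue formula, the sum of $\varphi$ over them is holomorphic in $\dd$, and their number is constant. For $\dd=z^Nd^k/dz^k$ the equations are weighted homogeneous of degrees $n+1,\dots,n+r$ in unknowns of weights $1,\dots,r$. So this number is $\binom{n+r}r$. The bound on $M_n$ follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\varphi$ and $\dd$, take $R>\max(1,|a_1|,\dots,|a_N|)$, and put $\dd_0=Q\,d^k/dz^k$. By Lemma~\ref{lm:hol} the functions $u\mapsto M_n(\dd_0+u(\dd-\dd_0))$ are holomorphic and uniformly bounded on discs $|u|<cn$, for some $c>0$. The Schwarz lemma gives
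\begin{equation}\label{eq:univ}
M_n(\dd)-M_n(\dd_0)=O(1/n).
\end{equation}

Now regard $M_n(\dd_0)$ as a function of $a$ on the polydisc $|a_j|<R$. These functions form a normal family. For real distinct $a_j$, Lemma~\ref{lm:real} and \eqref{eq:univ} applied to $\dd_Q$ show that they converge to $\E\,\varphi(\D_\theta^kQ)$. By (J3) this is a polynomial in $a$. A non-empty open subset of $\mathbb R^N$ is a set of uniqueness for holomorphic functions, so the convergence holds on the whole polydisc. Together with \eqref{eq:univ} this proves \eqref{eq:main}.

If the $a_j$ are collinear, an affine change of variable makes them real. By Proposition~\ref{pr:basic} every weak limit of $\sigma_n$ then has compact support in the space of real monic polynomials. It is therefore determined by the moments \eqref{eq:main}.
\end{proof}

\section{Proving Theorems~\ref{th:stieltjes} and~\ref{th:large}}

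In this section $V=\D_\theta^kQ$, with zeros $t_1,\dots,t_r$.

\begin{proof}[Proof of Theorem~\ref{th:stieltjes}]
It suffices to prove the convergence of the moments $\int z^m\,d\xi_n$ and $\int z^m\,d\eta_n$. The rest then follows from Proposition~\ref{pr:basic}, Montel's theorem and, on a segment, the Weierstrass theorem. For $\xi_n$ the convergence of moments is a case of Theorem~\ref{th:main}.

For $\eta_n$ we may rescale so that all $|a_j|<1$. By Lemma~\ref{lm:ext} and compactness, the $m$-th moment of $\mu_S$ differs by $o(1)$ from the coefficient of $y^{-m-1}$ in $\C_{\widetilde V}(y)$, uniformly over all pairs. This coefficient is a polynomial function of $\widetilde V$. So Theorem~\ref{th:main} shows that $\int z^m\,d\eta_n$ tends to the coefficient of $z^m$ in
$$H(z)\prod_{j=1}^N(1-za_j)^{-\theta},\qquad\text{where } H(z)=\E\prod_{i=1}^r(1-zt_i)^{\theta}.$$

By (J1) the expansion
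$$\prod_i(1-zt_i)^{-u}=\sum_\la b_\la c_\la[u]_\la P_\la(t)z^{|\la|}$$
holds for $u\in\theta\mathbb N$. The coefficients of both sides are polynomials in $u$, so it holds for all $u$. Take $u=-\theta$ and use (J3), then (J5) and \eqref{eq:balance}. This gives
\begin{equation}\label{eq:H}
H(z)=\sum_{\ell(\la)\le r}b_\la P_\la(1^r)\frac{[-\theta]_\la}{[r\theta+1]_\la}P_\la(a)z^{|\la|}=\E\,\Pi(zw,a),
\end{equation}
where $w$ has the distribution in (J5) with $c=\theta$.

Let $x_0,\dots,x_r$ be the zeros of $\D_\theta^{k-1}Q$, and let $\mathbf z=(z_0,\dots,z_r)$ have the distribution in (J4) with $r+1$ variables. By \eqref{eq:balance} the ratios in (J3) and (J4) coincide for $r+1$ variables. Hence, by (J1),
$$\E f(x)=\E\,f(\bar{\mathbf z})\,\Pi(\mathbf z,a)$$
for $f=P_\la$, and so for every symmetric polynomial $f$. Take for $f$ the $m$-th power sum. By symmetry,
$$\int x^m\,d\nu_{r+1,\theta}(x)=\E\,\bar z_0^{\,m}\,\Pi(\mathbf z,a).$$
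The point $z_0$ is uniform on the circle. The ratios $w_i=z_i/z_0$ are independent of it and have the distribution used in \eqref{eq:H}. Therefore the last expectation equals
$$\E\,\bar z_0^{\,m}H(z_0)\prod_j(1-z_0a_j)^{-\theta},$$
which is the required coefficient of $z^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
By Theorem~\ref{th:main} and Lemma~\ref{lm:ext}, $\mu^V$ exists almost surely and is supported on $[-1,1]$. So for $y\ge3$ the numbers $X_i=1/((y-t_i)\C_V(y))$ lie in $[\frac12,2]$.

By Lemma~\ref{lm:per} and analytic continuation, \eqref{eq:per} holds for the law of $V$ and all $y_j>1$. Set one, or two, of the $y_j$ equal to $y$ and let the others tend to infinity. The corresponding columns tend to columns of ones, and we obtain
$$\E\sum_iX_i=r,\qquad \E\sum_{i\ne j}X_iX_j=r(r-1).$$
The ratio in \eqref{eq:var} is $X=\frac1r\sum X_i$. Thus $\E X=1$ and $\E X^2\le\frac{r-1}r+\frac4r$, which proves \eqref{eq:var}.

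Let $(\mu,\mu')$ be any limit in law of $(\mu_V,\mu^V)$. By \eqref{eq:var}, almost surely $\C_\mu=\C_{\mu'}$ at all rational $y\ge3$, and so $\mu=\mu'$. Passing to the limit in $\log\C_{\mu^V}=r\theta u_{\mu_V}-N\theta u_{\mu_Q}$ gives
$$u_\mu'\,e^{-\gamma u_\mu}=e^{-(1+\gamma)u_\nu}.$$
Integration from $y$ to infinity yields \eqref{eq:thermo}. This determines $\mu$, so the convergence holds in probability.
\end{proof}

\section{Final Remarks}\label{sec:final}

\noindent{\bf I.} The difference between the two measures \eqref{eq:obs} is easy to evaluate. Suppose that $\sum a_j=0$. Formula (J3), which holds for every $\theta>0$, gives for $\la=(2)$ and $(1,1)$
$$\int z^2\,d\nu_{m,\theta}=\left(\frac{m-1}{N-1}+\frac{N-m}{(N-1)(N\theta+1)}\right)\int z^2\,d\mu_Q.$$
The three comparisons in Figures 4 and 5 of \cite{HS} have $N=4$. The factor in brackets takes the pairs of values $(\frac12,\frac37)$, $(\frac{13}{21},\frac59)$ and $(\frac79,\frac{11}{15})$.

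\medskip\noindent{\bf II.} Let $r=1$. By Theorem~\ref{th:main} and \eqref{eq:per}, every weak limit $\xi$ of $\xi_n$ satisfies
$$\int(y-t)^{-1-1/k}\,d\xi(t)=Q(y)^{-1/k}$$
for large $y$. By the Markov--Krein identity \cite{CR}, $\xi$ has the moments of the mean $\sum w_ja_j$ with Dirichlet weights of parameter $1/k$. For non-collinear $a_j$ this mean has a density on $Conv_Q$. The spectral tree conjecture, see \cite[Conjecture~1]{Sh2}, predicts that $\xi$ is instead carried by a tree, that is, $\xi$ should be a mother body of the Dirichlet mean. Our results do not settle that conjecture.

\medskip\noindent{\bf III.} For non-collinear zeros it is natural to ask how much information \eqref{eq:jack} contains.

\begin{problem}
Are the polynomial functions dense among the continuous functions on the set of all limits of normalized Van Vleck polynomials?
\end{problem}

Whenever the answer is positive, \eqref{eq:jack} characterizes the limit of $\sigma_n$ among the measures on that set.

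\end{document}
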